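# A short proof of the Grabowski–Urbański bialgebroid theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabowski and Urbański defined bialgebroids, for brackets that need not be skew-symmetric or satisfy the Jacobi identity, by a coisotropy condition. Their theorem identifies this condition with a derivation identity, by reducing each of them to seven systems of differential equations. We replace this by one Leibniz-rule computation and one symmetric formula. We also show that the converse direction of the published statement fails for line bundles, and we give a version valid in every rank.

## 1. Introduction

The main compatibility theorem of Grabowski and Urbański [GU, Theorem 13] concerns algebroid structures on dual vector bundles $E$ and $E^*$. They form a *bialgebroid* if a certain submanifold $N\subset TE\times TE$ is coisotropic. The theorem asserts that this happens if and only if

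$$\delta_*[X,Y]=[\delta_*X,Y]+[X,\delta_*Y]\qquad\text{for all }X,Y\in\Gamma(E),\tag{1}$$

where $\delta_*$ is the exterior derivative determined by $E^*$.

**Known proofs.** The only proof I know in this generality is the original one. It computes the Hamiltonian vector fields of four families of functions defining $N$ and obtains seven systems of equations [GU, Theorem 12]. It then expands (1) into seven other systems, and leaves the comparison of the two lists as a direct check.

For Lie algebroids the theorem is due to Mackenzie and Xu [MX, Theorem 6.2]. They also proved that the notion is self-dual; see also Kosmann-Schwarzbach [KS]. There are two later approaches in the Lie setting.

- Roytenberg [R] and Voronov [V] use supermanifolds, which make self-duality transparent. This encoding requires skew-symmetric brackets.
- Bursztyn–Cabrera [BC] and Bursztyn–Drummond [BD] treat more general tensors on a Lie algebroid. They construct a prolonged Lie algebroid and test a cocycle condition on each type of pair of generating sections. It is observed in [BD] that some of the resulting equations are redundant under rank hypotheses.

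**What is new.** The proof below never derives the separate equations for the anchors. It has two steps.

1. To each $\mu\in\Gamma(E^*)$ we attach one function $\Phi_\mu$ vanishing on $N$. On a dense subset of $N$, these functions replace three of the four families of defining functions. Their bracket is minus the defect of the dual of (1).
2. The defects of (1) and of its dual agree on any pair of dual frames. This suffices, because a generic pair of sections is part of a frame.

Both steps use only the definitions, the Leibniz rule, and the fact that two generic vectors are independent when the rank is at least two. No result of the papers cited above is used.

The rank restriction is real: in rank one, (1) does not imply coisotropy. We prove the published theorem for every vector bundle on which it is true. Adding a trivial line gives a corrected statement for all bundles.

## 2. Definitions and statement

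Everything is smooth, $E\to M$ has constant rank, and repeated indices are summed.

### The derivation identity

An *algebroid* structure on $E$ consists of an $\mathbb R$-bilinear bracket on $\Gamma(E)$ and bundle maps $\rho,\sigma:E\to TM$, the left and right anchors, such that

$$[X,fY]=f[X,Y]+(\rho(X)f)Y,\qquad [fX,Y]=f[X,Y]-(\sigma(Y)f)X.\tag{2}$$

Such a bracket is local, so we may use local sections. It extends to 2-tensors by

$$
\begin{aligned}
{}[Z,X\otimes Y]&=[Z,X]\otimes Y+X\otimes[Z,Y],\\
[X\otimes Y,Z]&=[X,Z]\otimes Y+X\otimes[Y,Z].
\end{aligned}\tag{3}
$$

For $\mu\in\Gamma(E^*)$, define $\delta\mu\in\Gamma(E^*\otimes E^*)$ by

$$\delta\mu(X,Y)=\rho(X)\langle\mu,Y\rangle-\sigma(Y)\langle\mu,X\rangle-\langle\mu,[X,Y]\rangle.\tag{4}$$

This is tensorial by (2). It is the left exterior derivative $\mathrm d_l$ of [GU, Theorem 11].

Suppose that $E^*$ is also an algebroid, with anchors $\rho_*,\sigma_*$ and exterior derivative $\delta_*$. Define the two defects

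$$
\begin{aligned}
D(X,Y)&=\delta_*[X,Y]-[\delta_*X,Y]-[X,\delta_*Y],\\
D_*(\mu,\nu)&=\delta[\mu,\nu]-[\delta\mu,\nu]-[\mu,\delta\nu].
\end{aligned}
$$

Thus (1) says that $D=0$.

### Bialgebroids

Regard sections of $E^*$ and functions on $M$ as functions on $E$. The algebroid $E^*$ defines a contravariant 2-tensor on the manifold $E$, with bracket

$$\{\mu,\nu\}_E=[\mu,\nu],\quad \{\mu,f\}_E=\rho_*(\mu)f,\quad \{f,\mu\}_E=-\sigma_*(\mu)f,\quad \{f,g\}_E=0.$$

A function $F$ on $E$ gives two functions on $TE$: its pullback, again written $F$, and $\dot F(v)=\mathrm dF(v)$. The *tangent lift* of the tensor is given by

$$\{\dot F,\dot G\}=(\{F,G\}_E)^{\displaystyle\cdot},\qquad \{\dot F,G\}=\{F,\dot G\}=\{F,G\}_E,\qquad \{F,G\}=0.\tag{5}$$

Equip $P=TE\times TE$ with this tensor on the first factor and its negative on the second. A bar marks functions pulled back from the second factor. A submanifold of $P$ is *coisotropic* if the tensor vanishes on every pair of conormal covectors.

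Choose coordinates $x^a$ on $M$ and a local frame $e_i$ of $E$, with fibre coordinates $y^i$. Write

$$[e_i,e_j]=c_{ij}^ke_k,\qquad \rho(e_i)=\rho_i^a\partial_a,\qquad \sigma(e_i)=\sigma_i^a\partial_a.$$

In [GU] the algebroid $E$ is encoded by the map $\varepsilon:T^*E\to TE^*$ that sends the covector $\theta=p_a\,\mathrm dx^a+\xi_k\,\mathrm dy^k$ at $(x,y)$ to the vector at $(x,\xi)$ with components

$$\dot x^a=\rho^a_iy^i,\qquad \dot\xi_j=c_{ij}^ky^i\xi_k+\sigma_j^ap_a.$$

Its *dual relation* $N\subset P$ consists of the pairs $(v,w)$, with $v\in T_yE$, such that $w$ projects to $\rho(y)\in TM$ and $\langle\theta,v\rangle=\langle\!\langle\varepsilon\theta,w\rangle\!\rangle$ for all $\theta\in T_y^*E$. Here the tangent pairing is $\langle\!\langle\varepsilon\theta,w\rangle\!\rangle=\dot\xi_j\bar y^j+\xi_j\dot{\bar y}^j$.

Comparing coefficients of $p$ and $\xi$, we see that $N$ is cut out by the independent functions $x^a-\bar x^a$ and

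$$A^a=\dot x^a-\sigma_j^a\bar y^j,\qquad B^a=\dot{\bar x}^a-\rho_i^ay^i,\qquad C^k=\dot y^k-\dot{\bar y}^k-c_{ij}^ky^i\bar y^j.\tag{6}$$

In particular, $(x,y,\bar y,\dot{\bar y})$ are free coordinates on $N$.

**Definition** [GU, §6]. The pair $(E,E^*)$ is a *bialgebroid* if $N$ is coisotropic in $P$.

By the definitions of lifts and morphisms in [GU], this is exactly the statement that $\varepsilon$ is a morphism from the cotangent lift to the tangent lift of the algebroid $E^*$.

### The theorem

Let $E^+=E\oplus\mathbb Ru$ be the sum of $E$ and a trivial line. Let the anchors vanish on $u$, and put

$$[X+fu,Y+gu]=[X,Y]+(\rho(X)g-\sigma(Y)f)u.$$

This satisfies (2). Extend $E^*$ in the same way, and let $D^+$ be the defect $D$ of the extended pair.

**Theorem.** *Let $E$ and $E^*$ carry arbitrary algebroid structures.*

1. *If $\operatorname{rank}E\ne1$ or $\dim M=0$, then*
$$(E,E^*)\text{ is a bialgebroid}\iff D=0\iff D_*=0.$$
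2. *In every rank, $(E,E^*)$ is a bialgebroid if and only if $D^+=0$. Every bialgebroid satisfies $D=0$, and $(E,E^*)$ is a bialgebroid if and only if $(E^*,E)$ is.*

*The exception in part 1 is necessary. On every line bundle over a manifold of positive dimension there is a dual pair of Lie algebroid structures with $D=0$ and $D_*=0$ that is not a bialgebroid.*

## 3. Proof in rank at least two

Throughout this section, $\operatorname{rank}E\ge2$.

### Step 1. $N$ is coisotropic if and only if $D_*=0$

Since $N$ lies over the diagonal of $M\times M$, both conditions are local on $M$. We work over one trivializing chart.

For each $\mu\in\Gamma(E^*)$, choose a finite decomposition $\delta\mu=\sum\alpha\otimes\beta$. For $f\in C^\infty(M)$, define functions on $P$ by

$$\Delta_f=f-\bar f,\qquad H_\mu=\dot\mu-\dot{\bar\mu},\qquad \Phi_\mu=H_\mu+\sum\alpha\bar\beta.$$

**Their differentials.** Where $x=\bar x$, we have $\Phi_\mu=H_\mu+\delta\mu(y,\bar y)$. Writing $\mu=\mu_k(x)y^k$, the two summands are

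$$
\begin{aligned}
H_\mu&=\mu_k(\dot y^k-\dot{\bar y}^k)+\partial_a\mu_k\,(y^k\dot x^a-\bar y^k\dot{\bar x}^a),\\
\delta\mu(y,\bar y)&=-\mu_kc_{ij}^ky^i\bar y^j-\partial_a\mu_k\,(y^k\sigma_j^a\bar y^j-\bar y^k\rho_i^ay^i).
\end{aligned}
$$

Hence

$$\Phi_\mu=\mu_k\,C^k+(y^k\partial_a\mu_k)\,A^a-(\bar y^k\partial_a\mu_k)\,B^a\qquad\text{on }\{x=\bar x\}.\tag{7}$$

So $\Phi_\mu$ vanishes on $N$. At a point of $N$, its differential is the same combination of $\mathrm dC^k,\mathrm dA^a,\mathrm dB^a$, modulo the $\mathrm d\Delta_{x^a}$.

If $y$ and $\bar y$ are linearly independent, all the coefficients in (7) can be prescribed at that point by choosing the value and first derivatives of $\mu$. Such points are dense in $N$. Therefore *the $\mathrm d\Phi_\mu$ and $\mathrm d\Delta_f$ span the conormal space at a dense set of points of $N$.* By continuity, $N$ is coisotropic if and only if all brackets among the $\Phi_\mu$ and $\Delta_f$ vanish on $N$.

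**Their brackets.** By (5), any two undotted functions have zero bracket, and

$$\{H_\mu,H_\nu\}=H_{[\mu,\nu]},\qquad \{H_\mu,F\}=\{\mu,F\}_E,\qquad \{H_\mu,\bar F\}=\overline{\{\mu,F\}_E}.\tag{8}$$

In the last formula, the minus sign in $H_\mu$ cancels the minus sign of the second factor. The corresponding formulas hold with $H_\mu$ and $\mu$ in the right-hand slot. It follows that

$$\{\Delta_f,\Delta_g\}=0,\qquad \{\Phi_\mu,\Delta_f\}=\Delta_{\rho_*(\mu)f},\qquad \{\Delta_f,\Phi_\mu\}=-\Delta_{\sigma_*(\mu)f}.$$

These always vanish on $N$, so only $\{\Phi_\mu,\Phi_\nu\}$ remains.

By (8) and the Leibniz rule,

$$\{H_\mu,\alpha\bar\beta\}=[\mu,\alpha]\,\bar\beta+\alpha\,\overline{[\mu,\beta]}.$$

On $N$ this equals $[\mu,\alpha\otimes\beta](y,\bar y)$. Likewise, $\{\alpha\bar\beta,H_\nu\}=[\alpha\otimes\beta,\nu](y,\bar y)$ on $N$. Also $H_{[\mu,\nu]}=-\delta[\mu,\nu](y,\bar y)$ on $N$, because $\Phi_{[\mu,\nu]}$ vanishes there. Thus, on $N$,

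$$\boxed{\ \{\Phi_\mu,\Phi_\nu\}=H_{[\mu,\nu]}+[\delta\mu,\nu](y,\bar y)+[\mu,\delta\nu](y,\bar y)=-D_*(\mu,\nu)(y,\bar y).\ }$$

Every pair $(y,\bar y)$ in a common fibre of $E$ occurs on $N$. So these brackets all vanish if and only if $D_*=0$. ∎

### Step 2. $D_*=0$ if and only if $D=0$

Let $e_i$ be any local frame, let $e^k$ be its dual frame, and write $[e^k,e^l]=\gamma_s^{kl}e^s$. By (4), $\delta_*e_i=-\gamma_i^{kl}e_k\otimes e_l$. By (2)–(4), the coefficients of $e_k\otimes e_l$ in the three terms of $D(e_i,e_j)$ are

$$
\begin{aligned}
(\delta_*[e_i,e_j])^{kl}&=\rho_*(e^k)c_{ij}^l-\sigma_*(e^l)c_{ij}^k-\gamma_s^{kl}c_{ij}^s,\\
-[\delta_*e_i,e_j]^{kl}&=-\sigma(e_j)\gamma_i^{kl}+\gamma_i^{sl}c_{sj}^k+\gamma_i^{ks}c_{sj}^l,\\
-[e_i,\delta_*e_j]^{kl}&=\rho(e_i)\gamma_j^{kl}+\gamma_j^{sl}c_{is}^k+\gamma_j^{ks}c_{is}^l.
\end{aligned}
$$

Their sum is

$$
\begin{aligned}
&\big(\rho_*(e^k)c_{ij}^l+\rho(e_i)\gamma_j^{kl}\big)-\big(\sigma_*(e^l)c_{ij}^k+\sigma(e_j)\gamma_i^{kl}\big)+\big(\gamma_i^{ks}c_{sj}^l+\gamma_j^{sl}c_{is}^k\big)\\
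&\qquad+\gamma_i^{sl}c_{sj}^k+\gamma_j^{ks}c_{is}^l-\gamma_s^{kl}c_{ij}^s.
\end{aligned}
$$

Exchange the roles of $E$ and $E^*$, together with $(i,j)\leftrightarrow(k,l)$. This swaps the two terms within each pair of large parentheses and fixes each of the last three terms. Therefore

$$\langle D(e_i,e_j),e^k\otimes e^l\rangle=\langle D_*(e^k,e^l),e_i\otimes e_j\rangle.\tag{9}$$

Suppose that $D_*=0$, and fix $m\in M$. Two sections that are independent at $m$ belong to a local frame near $m$. By (9), $D$ vanishes at $m$ on every such pair.

Now let $X,Y$ be arbitrary, and choose sections $X',Y'$ independent at $m$. For all large $t\in\mathbb R$, the sections $X+tX'$ and $Y+tY'$ are independent at $m$. Hence the polynomial

$$t\longmapsto D(X+tX',Y+tY')(m)$$

vanishes for all large $t$, and so also at $t=0$. Thus $D=0$. The converse is symmetric. ∎

Steps 1 and 2 prove part 1 of the theorem in rank at least two. Applied also to $(E^*,E)$, they give self-duality in these ranks.

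## 4. The remaining ranks

**Proof of part 2.** In rank zero the tensor on $P$ and all the defects vanish, so there is nothing to prove. Assume that $\operatorname{rank}E\ge1$.

Adjoin $e_0=u$ to a frame of $E$. Every structure function of $E^+$ or its dual that involves the index $0$ is zero. Consequently

$$P^+=P\times(T\mathbb R\times T\mathbb R),\qquad N^+=N\times\{\dot y^0=\dot{\bar y}^0\},$$

and the tensor on $P^+$ is the product of the tensor on $P$ with the zero tensor. So $N$ is coisotropic if and only if $N^+$ is. By Section 3, this is equivalent to $D^+=0$.

Self-duality for $E$ now follows from self-duality for $E^+$. On sections of $E$, the extended bracket and exterior derivative are the original ones. Hence $D^+(X,Y)=D(X,Y)$, and every bialgebroid satisfies $D=0$. ∎

**The rest of part 1.** Rank zero was treated above. If $\dim M=0$, all anchors vanish, so $fu$ is central and has zero exterior derivative. Then $D^+(X+fu,Y+gu)=D(X,Y)$. Part 2, applied to $(E,E^*)$ and to $(E^*,E)$, gives the claim. ∎

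**The counterexample.** Let $E$ be a line bundle with $\dim M>0$. Choose a frame $e$ over a chart, with dual frame $e^*$. Choose a nonzero vector field $V$ with compact support in that chart. Put

$$[fe,ge]=(fVg-gVf)\,e,\qquad \rho(e)=\sigma(e)=V,$$

and use the same formulas for $e^*$. Extended by zero, these are Lie algebroid structures on $E$ and $E^*$.

By (4), $\delta(fe^*)(e,e)=Vf-Vf=0$. So $\delta=0$, and likewise $\delta_*=0$. Hence $D=0$ and $D_*=0$.

On the other hand, $\{y,x^a\}_E=V^a=-\{x^a,y\}_E$. By (5) and (6), on $N$ we have

$$\{A^a,B^b\}=-V^b\{\dot x^a,y\}-V^a\{\bar y,\dot{\bar x}^b\}=2V^aV^b.$$

This is not identically zero, so $N$ is not coisotropic. ∎

The proof in [GU] uses the rank implicitly. From an identity $Y\otimes S=T\otimes Y$, valid for all $Y$, it concludes that $S=T=0$. In rank one this identity gives only $S=T$.
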